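\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Inapproximability of Maximum Biclique Problems from \\ the Small Set Expansion Hypothesis: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{Small Set Expansion Hypothesis} says that it is NP-hard to tell whether some small set of vertices in a graph keeps nearly all of its edges inside, or every such set sends nearly all of them out. Manurangsi (2017) proved that, under this hypothesis and NP $\nsubseteq$ BPP, neither \emph{Maximum Edge Biclique} nor \emph{Maximum Balanced Biclique} has a polynomial time $n^{1-\varepsilon}$-approximation for any constant $\varepsilon > 0$. His proof uses unique games, a long code test and the ``It Ain't Over Till It's Over'' theorem.

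We prove the same theorem by one direct reduction that uses none of these. The analysis consists of two averaging arguments and two union bounds, and needs nothing deeper than Chebyshev's inequality.
\end{abstract}

\section{Introduction}

Tight inapproximability results are usually proved by composing a two-prover game with a long code test, and Khot's Unique Games Conjecture (UGC)~\cite{Kho02} supplies the game for many of them. This recipe is poorly suited to problems with a global balance requirement, since a cheating solution may be unbalanced in opposite directions on different parts of the game. For such problems, a more useful starting point is the \emph{Small Set Expansion Hypothesis} (SSEH) of Raghavendra and Steurer~\cite{RS10}. It implies UGC. A proof of UGC was recently announced~\cite{OAI26}, but as far as we know SSEH remains open.

To state the hypothesis, let $G = (V, E, w)$ be an undirected graph with nonnegative rational edge weights that is \emph{$d$-regular}, meaning that the weights at each vertex add up to $d$. Writing $E(S, V \setminus S)$ for the weight of the edges that leave $S \subseteq V$, the \emph{expansion} of $S$ is
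\[
\Phi(S) = \frac{E(S, V \setminus S)}{d \min\{|S|, |V \setminus S|\}}.
\]

\begin{definition}[SSE$(\delta, \eta)$]
The input is a regular weighted graph $G = (V, E, w)$ with $\delta|V|$ an integer, and the task is to decide which of the following holds.
\begin{itemize}
\item \emph{(Completeness)} Some set $S$ of $\delta|V|$ vertices has $\Phi(S) \le \eta$.
\item \emph{(Soundness)} All sets $S$ of $\delta|V|$ vertices have $\Phi(S) \ge 1 - \eta$.
\end{itemize}
\end{definition}

\begin{conjecture}[SSEH~\cite{RS10}] \label{conj:sse}
Each $\eta > 0$ admits a $\delta = \delta(\eta) \in (0,1)$ for which SSE$(\delta, \eta)$ is NP-hard.
\end{conjecture}

\subsection{Maximum Edge Biclique and Maximum Balanced Biclique}

A \emph{biclique} is a complete bipartite subgraph, and $K_{r,r}$ is the biclique with $r$ vertices on each side. Given a bipartite graph on $n$ vertices, Maximum Edge Biclique (MEB) asks for a biclique with the most edges, and Maximum Balanced Biclique (MBB) asks for a $K_{r,r}$ with $r$ as large as possible. An approximation ratio of $n$ is trivial for both, and known algorithms improve on it by only polylogarithmic factors (see~\cite{Man26}).

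On the hardness side, Feige~\cite{Fei02} excluded a ratio of $n^{\varepsilon}$, for some $\varepsilon > 0$, under an assumption on refuting random 3SAT. Feige and Kogan~\cite{FK04}, Khot~\cite{Kho06}, and Amb\"uhl, Mastrolilli and Svensson~\cite{AMS11} worked instead from subexponential time lower bounds for 3SAT; the last two reach $n^{\varepsilon}$ for MBB and MEB respectively. The ratio $n^{1-\varepsilon}$ follows from the reduction of Bhangale et al.~\cite{BGHKK16}, which assumes a strengthening of UGC that is not known to be comparable with SSEH. Manurangsi~\cite{Man17} then obtained this ratio from SSEH. These two remain the results quoted for it in recent work~\cite{Man26}, and we know of no other proof of the second.

We give a short proof of Manurangsi's theorem.\footnote{The other two theorems of~\cite{Man17}, on Minimum $k$-Cut and Densest At-Least-$k$-Subgraph, already have short elementary proofs there, and we do not revisit them.}

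\begin{theorem}[\cite{Man17}] \label{thm:main}
Suppose that SSEH holds and NP $\nsubseteq$ BPP. Then, for every constant $\varepsilon > 0$, neither MEB nor MBB has a polynomial time $n^{1-\varepsilon}$-approximation algorithm.
\end{theorem}

As in~\cite{Man17}, the theorem comes from the hardness of a gap problem. For $c \ge 7/\varepsilon$, the lemma below gives the gap between $K_{N^{1-\varepsilon}, N^{1-\varepsilon}}$ and $K_{N^{\varepsilon}, N^{\varepsilon}}$ of~\cite[Appendix B]{Man17}.

\begin{lemma} \label{lem:gap}
Assume SSEH and fix an integer $c \ge 8$. For bipartite graphs $H$ with $N = m^c$ vertices on each side, telling the following cases apart is NP-hard under randomized many-one reductions with error $o(1)$.
\begin{itemize}
\item \emph{(Completeness)} $H$ contains $K_{r,r}$ for $r = m^{c-7}$.
\item \emph{(Soundness)} $H$ contains no $K_{m,m}$.
\end{itemize}
\end{lemma}

The original proof turns the SSE instance into a unique game, composes the game with a variant of the Bansal--Khot long code test~\cite{BK09} to get a hypergraph bisection problem, converts that into a biclique instance, and amplifies the gap. It relies on the ``It Ain't Over Till It's Over'' theorem~\cite{MOO10}, and hence on the invariance principle. It also takes three results from Raghavendra, Steurer and Tulsiani~\cite{RST12}: a stronger form of SSEH, a variance bound, and a decoding of unique game assignments into non-expanding sets. Of all this we keep only the random sampling from the amplification step, and we start from Conjecture~\ref{conj:sse} as stated. On the other hand, we do not recover the hardness of hypergraph bisection, or the intermediate biclique gap with completeness close to $1/2$, which~\cite{Man17} obtains along the way.

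Our ingredients all have precedents. Tuples of about $1/\delta$ random vertices, which meet the hidden set with constant probability, come from~\cite{RS10}. Grouping several random neighbors of one vertex is common in reductions~\cite{BK09,LRV13,Man17}. Joining two claims about a witness when they are consistent is the idea of Feige et al.~\cite{FGLSS96}. The sampling argument in Section~\ref{sec:together} is that of the randomized graph product of Berman and Schnitger~\cite{BS92}, as applied to bicliques in~\cite{Kho06,Man17}. Lemma~\ref{lem:tuples} is a rudimentary case of the fingerprint argument behind the container method~\cite{KW82}, in the form used in property testing (see, e.g.,~\cite{BS24}). What we add is the reduction in Figure~\ref{fig:red}, and the observation that a fingerprint argument can do the job of the long code test.

\section{Inapproximability of MEB and MBB}

\subsection{Preliminaries}

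Fix an integer $c \ge 8$ and define the constants
\[
\alpha = 2^{-c}, \qquad \ell = 4^c, \qquad \eta = \frac{1}{2\ell}, \qquad \delta = \delta(\eta), \qquad s = \lceil 1/\delta \rceil.
\]
Because $\Phi(S) = \Phi(V \setminus S)$, we may take $\delta \le 1/2$, and then $1 \le \delta s \le 3/2$.

Let $G = (V, E, w)$ be an instance of SSE$(\delta, \eta)$. From now on $n = |V|$. We assume that $n$ exceeds a sufficiently large constant, as smaller instances can be solved by brute force. Put
\[
k = \lceil s \log_2 n \rceil, \qquad m = 2^k, \qquad N = m^c,
\]
so that $n^s \le m \le 2n^s$ and $\alpha^k = 1/N$.

Let $G(u)$ be the distribution that picks $v$ with probability $w(u,v)/d$. If $u \in V$ is uniform and $v \sim G(u)$, then $(u,v)$ and $(v,u)$ are identically distributed. In particular $v$ is uniform, and every set $X$ of $\delta n$ vertices satisfies
\begin{equation} \label{eq:phi}
\Pr[u \notin X,\ v \in X] = \delta\,\Phi(X), \qquad \Pr[u \in X,\ v \in X] = \delta\,(1 - \Phi(X)).
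\end{equation}

A \emph{star} is a random set $\{v_1, \dots, v_\ell\}$, formed by picking a uniform \emph{center} $u \in V$ and then drawing $v_1, \dots, v_\ell \sim G(u)$ independently. A set $Y \subseteq V$ \emph{covers} a tuple of vertices if all entries of the tuple belong to $Y$.

\subsection{The Reduction from SSE to Biclique}

The reduction appears in Figure~\ref{fig:red}. Each vertex of $H$ should be read as a claim about the non-expanding set $S$. A left vertex $Y$ claims that $Y \cap S = \emptyset$. A right vertex $Z$ claims that each of its tuples has an entry in $S$. These claims contradict each other when $Y$ covers a tuple of $Z$, and we put an edge in all other cases.

\begin{figure}[h!]
\begin{framed}
Input: A regular weighted graph $G = (V, E, w)$. \\
Output: A bipartite graph $H$ with $N$ vertices on each side, all sampled independently.
\begin{itemize}
\item Each left vertex is a set $Y \subseteq V$, the union of $sk$ independent stars.
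\item Each right vertex is a list $Z$ of $k$ independent uniform tuples from $V^s$.
\item $Y$ and $Z$ are adjacent if and only if $Y$ covers none of the tuples of $Z$.
\end{itemize}
\end{framed}
\caption{Reduction from SSE to MEB and MBB. Repeated samples count as distinct vertices.}
\label{fig:red}
\end{figure}

Since $N = n^{O(1)}$ and $k = O(\log n)$, the reduction takes polynomial time.\footnote{With fair coins, each of the polynomially many draws can be simulated to within statistical distance $2^{-n}$. This adds $o(1)$ to the error probability.}

\subsection{Completeness}

A star has $\ell$ chances to meet a set. If the set does not expand, these are hardly better than one chance.

\begin{lemma} \label{lem:completeness}
Suppose that $|S| = \delta n$ and $\Phi(S) \le \eta$. A random left vertex is disjoint from $S$ with probability at least $m^{-6}$. A random right vertex has an entry of $S$ in each of its tuples with probability at least $m^{-1}$.
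\end{lemma}

\begin{proof}
If a star meets $S$, then either its center $u$ is in $S$, or $u \notin S$ and $v_i \in S$ for some $i$. By~\eqref{eq:phi}, this has probability at most $\delta + \ell\eta\delta = 3\delta/2$. By convexity, $2^{-4\delta} \le 1 - 3\delta/2$ for $\delta \in [0, 1/2]$, since equality holds at both endpoints. So all $sk$ stars miss $S$ with probability at least $2^{-4\delta s k} \ge 2^{-6k} = m^{-6}$.

A uniform tuple has an entry in $S$ with probability $1 - (1-\delta)^s \ge 1 - 1/e > 1/2$. Hence $k$ independent tuples all do so with probability at least $2^{-k} = m^{-1}$.
\end{proof}

\subsection{Soundness}

Throughout this subsection, we assume that every set of $\delta n$ vertices has expansion at least $1 - \eta$. We first show that even sets much smaller than $\delta n$ are now met by a star with probability well above $\delta$.

\begin{lemma} \label{lem:star}
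If $U \subseteq V$ and $|U| \ge \alpha\delta n/2$, then a star meets $U$ with probability at least $4c\delta$.
\end{lemma}

\begin{proof}
By passing to a subset, assume that $|U| = \lceil \alpha\delta n/2 \rceil$, which is at most $\delta n/2$ as $n$ is large. Let $p(u) = \Pr_{v \sim G(u)}[v \in U]$, so that $\sum_{u \in V} p(u) = |U|$. Enlarge $U$ to a set $X$ of exactly $\delta n$ vertices by adding the vertices of $V \setminus U$ with the largest values of $p$. Since $U \subseteq X$, \eqref{eq:phi} gives
\[
\sum_{u \in X} p(u) \le \delta n\,(1 - \Phi(X)) \le \eta\delta n.
\]
We added at least $\delta n/2$ vertices, so one of them has $p(u) \le 2\eta = 1/\ell$. By the choice of $X$, every $u \notin X$ therefore has $p(u) \le 1/\ell$. A star centered at such a $u$ meets $U$ with probability
\[
1 - (1 - p(u))^\ell \ge \ell p(u) - \binom{\ell}{2} p(u)^2 \ge \frac{\ell p(u)}{2}.
\]
Averaging over the center, a star meets $U$ with probability at least
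\[
\frac{\ell}{2n} \sum_{u \notin X} p(u) \ge \frac{\ell}{2n}\,\bigl(|U| - \eta\delta n\bigr) \ge \frac{(\alpha\ell - 1)\,\delta}{4} = \frac{(2^c - 1)\,\delta}{4} \ge 4c\delta. \qedhere
\]
\end{proof}

Next we pass from vertices to tuples. The point is that a set which covers no member of a dense family of tuples must miss one of only polynomially many large sets of vertices.

\begin{lemma} \label{lem:tuples}
If $F \subseteq V^s$ and $|F| > \alpha n^s$, then the probability that a random left vertex $Y$ covers no tuple of $F$ is at most $m^{-c}$.
\end{lemma}

\begin{proof}
For a prefix $z \in V^i$ with $0 \le i \le s$, let $f(z)$ be the fraction of its $n^{s-i}$ completions that lie in $F$. Call $z$ \emph{good} if $f(z) > \alpha(1 - i/s)$. The empty prefix is good, and a good prefix of length $s$ is a member of $F$.

For a good $z$ of length $i < s$, let $U_z = \{v \in V \mid (z,v) \text{ is good}\}$. Then
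\[
\alpha\left(1 - \frac{i}{s}\right) < f(z) = \E_{v \in V} f(z,v) \le \frac{|U_z|}{n} + \alpha\left(1 - \frac{i+1}{s}\right),
\]
and so $|U_z| > \alpha n/s \ge \alpha\delta n/2$. By Lemma~\ref{lem:star} and the independence of the stars,
\[
\Pr[Y \cap U_z = \emptyset] \le e^{-4c\delta s k} \le m^{-4c}.
\]

Now suppose that $Y$ covers no tuple of $F$, and take a longest good prefix $z$ that $Y$ covers. Its length is less than $s$, and maximality forces $Y \cap U_z = \emptyset$. There are at most $n^s \le m$ prefixes of length less than $s$, so by a union bound this happens with probability at most $m^{1-4c} \le m^{-c}$.
\end{proof}

\subsection{Putting Things Together} \label{sec:together}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
By SSEH, SSE$(\delta,\eta)$ is NP-hard. Let $H$ be the graph produced from an instance $G$ by Figure~\ref{fig:red}.

{\bf Completeness.} Let $|S| = \delta n$ and $\Phi(S) \le \eta$. Let $A$ consist of the left vertices disjoint from $S$, and $B$ of the right vertices with an entry of $S$ in every tuple. A set disjoint from $S$ cannot cover such a tuple, so $A$ and $B$ form a biclique. By Lemma~\ref{lem:completeness}, each of $|A|$ and $|B|$ is binomial with some mean $\mu \ge m^{c-6}$. By Chebyshev's inequality, it is at least $\mu/2 \ge m^{c-7}$ except with probability at most $4/\mu = o(1)$.

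{\bf Soundness.} For $F \subseteq V^s$, let $A_F$ consist of the left vertices that cover no tuple of $F$, and $B_F$ of the right vertices whose tuples all lie in $F$. Every biclique $(A,B)$ has $A \subseteq A_F$ and $B \subseteq B_F$ for some $F$, namely the set of all tuples that occur in $B$.

Fix $F$ before sampling $H$. If $|F| > \alpha n^s$, then each left vertex falls in $A_F$ with probability at most $1/N$, by Lemma~\ref{lem:tuples}. Otherwise, each right vertex falls in $B_F$ with probability at most $\alpha^k = 1/N$. In both cases,
\[
\Pr\bigl[\,|A_F| \ge m \text{ and } |B_F| \ge m\,\bigr] \le \binom{N}{m} N^{-m} \le \frac{1}{m!}.
\]
There are $2^{n^s} \le 2^m$ choices of $F$. Thus $H$ contains $K_{m,m}$ with probability at most $2^m/m! = o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon < 1$. Apply Lemma~\ref{lem:gap} with $c = \lceil 16/\varepsilon \rceil$. In the completeness case, $H$ has a biclique with $m^{c-7}$ vertices on each side and $m^{2c-14}$ edges. In the soundness case, every biclique has fewer than $m$ vertices on one side, and hence fewer than $mN = m^{c+1}$ edges. For both MBB and MEB, the optima in the two cases therefore differ by a factor of more than
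\[
m^{c-15} \ge 2m^{c-16} \ge (2N)^{1-\varepsilon}.
\]
Since $H$ has $2N$ vertices, an approximation algorithm as in the theorem would tell the cases apart, and this would give NP $\subseteq$ BPP.
\end{proof}

\section{Conclusion}

We have derived the tight inapproximability of MEB and MBB from SSEH without a long code. The graph $G$ entered the proof only through two facts about stars. In the completeness case, some set of density $\delta$ is met with probability $O(\delta)$. In the soundness case, every set of density at least $2^{-c-1}\delta$ is met with probability $\Omega(c\delta)$. Any efficiently samplable distribution on sets with these properties would serve equally well, so NP-hardness of this covering problem for all large $c$ would remove SSEH from Theorem~\ref{thm:main}.

We leave two further questions. One is whether the hypergraph bisection result of~\cite{Man17} has a comparably elementary proof. The other, raised in~\cite{Man17}, is whether the ratio $n^{1-\varepsilon}$ can be reached by a deterministic reduction. That paper notes that any constant ratio can, and Appendix~\ref{app:det} recovers this remark from our construction.

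\begin{thebibliography}{BGHKK16}

\bibitem[AMS11]{AMS11}
C.~Amb\"uhl, M.~Mastrolilli, and O.~Svensson.
Inapproximability results for maximum edge biclique, minimum linear arrangement, and sparsest cut.
\emph{SIAM J. Comput.}, 40(2), 2011.

\bibitem[BGHKK16]{BGHKK16}
A.~Bhangale, R.~Gandhi, M.~T. Hajiaghayi, R.~Khandekar, and G.~Kortsarz.
Bicovering: Covering edges with two small subsets of vertices.
In \emph{ICALP}, 2016.

\bibitem[BK09]{BK09}
N.~Bansal and S.~Khot.
Optimal long code test with one free bit.
In \emph{FOCS}, 2009.

\bibitem[BS92]{BS92}
P.~Berman and G.~Schnitger.
On the complexity of approximating the independent set problem.
\emph{Inf. Comput.}, 96(1), 1992.

\bibitem[BS24]{BS24}
E.~Blais and C.~Seth.
New graph and hypergraph container lemmas with applications in property testing.
arXiv:2403.18777, 2024.

\bibitem[Fei02]{Fei02}
U.~Feige.
Relations between average case complexity and approximation complexity.
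In \emph{STOC}, 2002.

\bibitem[FGLSS96]{FGLSS96}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy.
Interactive proofs and the hardness of approximating cliques.
\emph{J. ACM}, 43(2), 1996.

\bibitem[FK04]{FK04}
U.~Feige and S.~Kogan.
Hardness of approximation of the balanced complete bipartite subgraph problem.
Technical report, Weizmann Institute of Science, 2004.

\bibitem[Kho02]{Kho02}
S.~Khot.
On the power of unique 2-prover 1-round games.
In \emph{STOC}, 2002.

\bibitem[Kho06]{Kho06}
S.~Khot.
Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique.
\emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[KW82]{KW82}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41(2), 1982.

\bibitem[LRV13]{LRV13}
A.~Louis, P.~Raghavendra, and S.~Vempala.
The complexity of approximating vertex expansion.
In \emph{FOCS}, 2013.

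\bibitem[Man17]{Man17}
P.~Manurangsi.
Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the small set expansion hypothesis.
arXiv:1705.03581, 2017.

\bibitem[Man26]{Man26}
P.~Manurangsi.
Improved approximation algorithm for maximum balanced biclique.
In \emph{APPROX/RANDOM}, 2026. arXiv:2604.27141.

\bibitem[MOO10]{MOO10}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
Noise stability of functions with low influences: invariance and optimality.
\emph{Ann. of Math.}, 171(1), 2010.

\bibitem[Ope26]{OAI26}
OpenAI.
The Unique Games Theorem.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[RS10]{RS10}
P.~Raghavendra and D.~Steurer.
Graph expansion and the unique games conjecture.
In \emph{STOC}, 2010.

\bibitem[RST12]{RST12}
P.~Raghavendra, D.~Steurer, and M.~Tulsiani.
Reductions between expansion problems.
In \emph{CCC}, 2012.

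\end{thebibliography}

\appendix

\section{Constant Factor Hardness via a Deterministic Reduction} \label{app:det}

This appendix is not needed for Theorem~\ref{thm:main}. We show that, under SSEH, approximating MEB or MBB to within any constant factor is NP-hard under deterministic reductions.

Take $c \ge 14$ and set $k = s$, so that $m = 2^s$ is a constant. Lemmas~\ref{lem:completeness} and~\ref{lem:star} are unaffected. Lemma~\ref{lem:tuples} also survives, with its union bound replaced by the following argument. Start from the empty prefix $z$ and reveal the stars one at a time. Whenever a star meets $U_z$, append a vertex of the intersection to $z$, and stop once $z$ has length $s$. Whatever the past, each step succeeds with probability at least $4c\delta$. So if $T$ is binomial with $sk$ trials and success probability $4c\delta$, then $Y$ covers no tuple of $F$ with probability at most
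\[
\Pr[T < s] \le 2^s\, \E\bigl[2^{-T}\bigr] = 2^s (1 - 2c\delta)^{sk} \le m^{1-2c} \le m^{-c}.
\]

Each of $Y$ and $Z$ now takes at most $Q = n^{\ell s^2}$ values, whose probabilities can be computed in polynomial time. Instead of sampling, create $\lceil Q m^c p \rceil$ copies of each value of probability $p$. An event of probability $p$ then accounts for between $Q m^c p$ and $Q m^c p + Q$ vertices.

In the completeness case, the biclique $(A, B)$ of Section~\ref{sec:together} has at least $Q m^{c-6}$ vertices on each side. In the soundness case, for every $F$, one of $A_F$ and $B_F$ has at most $2Q$ vertices and the other has at most $2Qm^c$. For both problems the gap is thus at least $m^{c-12}/4 \ge 2^{c-14}$, and $c$ can be any sufficiently large constant.

\end{document}
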